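\documentclass[a4paper, 11pt, oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inte}{\mathrm{int}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Converse monotonicity for semilinear elliptic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether an inequality between boundary measurements for the equation $-\Delta_g u + q u^m = 0$, $m \geq 3$, forces a pointwise inequality between the coefficients. This was known for the fractional Laplacian and was not expected for local equations. We prove it for arbitrary bounded coefficients, on oriented surfaces with local data and on conformally transversally anisotropic manifolds. For $m \geq 4$ the measurement may be taken at one boundary point. Consequently the monotonicity test finds the whole support of $q$, holes included, and $q$ is Lipschitz stable under relative errors. The proof uses pairs of harmonic functions whose product concentrates at an interior point. We also give a matrix version on general manifolds, and show that measurements known up to a bounded factor determine the manifold up to gauge.
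\end{abstract}

\maketitle

\section{Introduction}

This article concerns monotonicity relations in inverse problems for semilinear elliptic equations. In many boundary value problems a larger coefficient produces a larger Dirichlet-to-Neumann map (DN map). The monotonicity method \cite{TR02, HU13} tries to reverse this implication, and its justification rests on the localized potentials of \cite{Ge08}. These are solutions that are large in a region connected to the boundary and small in another region. By the maximum principle a solution cannot be large only in the interior, so the method sees the outer shape of a perturbation and not what lies behind it. The fractional Schr\"odinger equation has no such restriction: two positive potentials are ordered almost everywhere if and only if their DN maps are ordered \cite{HL19}.

For nonlinear equations one works with higher order linearizations of the measurements, introduced in \cite{KLU18} for wave equations and in \cite{FO20, LLLS21} for elliptic ones. Lin \cite{Lin22} proved an if-and-only-if monotonicity relation for the $m$th linearization of $(-\Delta)^s u + qu^m = 0$ when $0<s<1$. The remark following \cite[Theorem 1.1]{Lin22} leaves the local case $s=1$ unresolved, and suggests that only the forward implication should be expected there. The local results known to us all work inwards from the boundary. They include uniqueness for piecewise analytic coefficients \cite{HL23} and the recovery of the convex hull or outer shape of an inclusion \cite{BHKS18, GKM22, M24}.

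Here we prove a converse for the local equation. The test has to involve two independent Dirichlet data, since the converse is false with one (Remark \ref{rmk_one}). Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n \geq 2$ with smooth nonempty boundary, and let $m \geq 3$ be an integer. Coefficients and Dirichlet data are real valued. For $q \in L^{\infty}(M)$ consider
\begin{equation} \label{eq_main}
\left\{ \begin{array}{rl}
-\Delta_g u + q(x) u^m = 0 & \text{ in } M, \\[3pt]
u = f & \text{ on } \p M.
\end{array} \right.
\end{equation}
Fix $n<p<\infty$. By the implicit function theorem, for small $f \in W^{2-1/p,p}(\p M)$ there is a unique small solution $u \in W^{2,p}(M)$, and it depends smoothly on $f$. The DN map is $\Lambda_q(f) = \p_{\nu} u|_{\p M} \in C(\p M)$, where $\nu$ is the outer unit normal. We write $(D^m \Lambda_q)_0$ for its $m$th derivative at $0$.

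Let $\Gamma \subset \p M$ be a nonempty open set, and let $f_1, \ldots, f_4 \in C^{\infty}_c(\Gamma)$. If $m=3$, we set
\[
B_q(f_1,f_2,f_3,f_4) := \frac{1}{3!} \int_{\p M} (D^3 \Lambda_q)_0(f_1,f_2,f_3) \, f_4 \,dS.
\]
If $m \geq 4$, we fix a nonzero function $h \geq 0$ in $C^{\infty}_c(\Gamma)$ and a nonzero finite positive measure $\mu$ on $\p M$, and set
\[
B_q(f_1,f_2,f_3,f_4) := \frac{1}{m!} \int_{\p M} (D^m \Lambda_q)_0(f_1,f_2,f_3,f_4,h,\ldots,h) \,d\mu.
\]
Measurements against a fixed measure were studied in \cite{ST23}. If $\mu$ is a point mass, the DN map is observed at one point only. In both cases we define
\[
Q_q(f_1,f_2) := B_q(f_1,f_2,f_1,f_2).
\]

Recall that $(M,g)$ is \emph{conformally transversally anisotropic} if $n \geq 3$, $M \subset \R \times M_0^{\inte}$, and $g$ is conformal to $dx_1^2 + g_0$. Here $(M_0,g_0)$ is any compact connected manifold with smooth nonempty boundary. We make no assumption on its geodesics. The following theorem thus covers all smooth bounded domains in $\R^n$, $n \geq 2$.

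\begin{thm} \label{thm_main}
Let $m \geq 3$, and suppose that either
\begin{enumerate}
\item $M$ is an oriented surface and $\Gamma$ is any nonempty open set; or
\item $(M,g)$ is conformally transversally anisotropic and $\Gamma = \p M$.
\end{enumerate}
If $q_1, q_2 \in L^{\infty}(M)$, then $q_1 \leq q_2$ a.e.\ in $M$ if and only if
\begin{equation} \label{eq_order}
Q_{q_1}(f_1,f_2) \leq Q_{q_2}(f_1,f_2) \qquad \text{for all } f_1, f_2 \in C^{\infty}_c(\Gamma).
\end{equation}
\end{thm}

This gives a support test with no sign or connectedness condition, and a stability identity with no smoothness or finite dimensionality assumption.

\begin{cor} \label{cor_main}
In the setting of Theorem \ref{thm_main} the following hold.
\begin{enumerate}
\item[(a)] A coefficient $q \in L^{\infty}(M)$ vanishes a.e.\ outside a measurable set $E$ if and only if $\abs{Q_q} \leq C Q_{1_E}$ for some $C > 0$.
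\item[(b)] If $q_1, q_2 \in L^{\infty}(M)$ are bounded below by positive constants, then
\[
\norm{\log q_1 - \log q_2}_{L^{\infty}(M)} = \sup_{f_1, f_2 \in C^{\infty}_c(\Gamma) \setminus \{0\}} \left\lvert \log \frac{Q_{q_1}(f_1,f_2)}{Q_{q_2}(f_1,f_2)} \right\rvert.
\]
\end{enumerate}
\end{cor}

Part (b) concerns relative errors. It does not improve the logarithmic estimate for absolute errors in \cite[Section 3]{LLLS21}, since our Dirichlet data will be exponentially large compared with the resulting values of $Q_q$.

We do not know whether \eqref{eq_order} implies $q_1 \leq q_2$ for general $(M,g)$ and $\Gamma$ when $n \geq 3$. In that generality the converse holds if the measurements are compared as matrices.

\begin{thm} \label{thm_matrix}
Let $m \geq 3$, and let $(M,g)$ and $\Gamma$ be arbitrary. If $m \geq 4$, assume that $\mu$ has a bounded density or that $M$ is a Euclidean domain. Then $q_1, q_2 \in L^{\infty}(M)$ satisfy $q_1 \leq q_2$ a.e.\ if and only if the matrix
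\[
\big( (B_{q_2} - B_{q_1})(f_j, f_j', f_k, f_k') \big)_{j,k=1}^N
\]
is positive semidefinite for all $N$ and all $f_j, f_j' \in C^{\infty}_c(\Gamma)$.
\end{thm}

One may also compare two different manifolds. For $n \geq 3$, exact local data for the linear equation determine the manifold by \cite{OAI26, CFKU26}. The next theorem shows that the nonlinear response need only be known up to a bounded factor, which may vary from one measurement to the next.

\begin{thm} \label{thm_rigid}
Let $m \geq 3$, and let $(M_1,g_1)$ and $(M_2,g_2)$ have dimension $n \geq 3$. Suppose that $\Gamma$ is a nonempty open subset of both boundaries, with the same induced metric. If $m \geq 4$, let $\mu$ be either $h \,dS$ or a point mass in $\Gamma$. Let $q_j \in L^{\infty}(M_j)$, with $q_2$ bounded below by a positive constant, and let $Q^{(j)}$ be the measurement for $(M_j,g_j,q_j)$. Assume that for some $C>0$
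\begin{equation} \label{eq_coarse}
Q^{(2)}(f_1,f_2) \leq C Q^{(1)}(f_1,f_2) \qquad \text{for all } f_1, f_2 \in C^{\infty}_c(\Gamma).
\end{equation}
Then there are a diffeomorphism $J: M_1 \to M_2$ and a positive harmonic function $\omega \in C^{\infty}(M_1)$ such that
\[
J^* g_2 = \omega^{\frac{4}{n-2}} g_1, \qquad J|_{\Gamma} = \mathrm{Id}, \qquad \omega|_{\Gamma} = 1.
\]
Moreover, $Q^{(2)}$ is the measurement on $(M_1,g_1)$ for $\hat{q} = \omega^{\frac{n+2}{n-2}-m} \, q_2 \circ J$. If $\Gamma = \p M_1$, then $J$ is an isometry.
\end{thm}

For instance, if $M_1$ is as in Theorem \ref{thm_main}(2), then \eqref{eq_coarse} holds exactly when there is an isometry $J$ fixing the boundary with $q_2 \circ J \leq C q_1$.

The proofs start from the identity
\begin{equation} \label{eq_identity}
B_q(f_1,f_2,f_3,f_4) = \int_M q \, v_{f_1} v_{f_2} v_{f_3} v_{f_4} \, \Theta \,dV,
\end{equation}
where $v_f$ is the harmonic extension of $f$ and $\Theta$ is a fixed positive weight. Theorem \ref{thm_matrix} follows quickly from known results on the density of sums of products $v_{f_1} v_{f_2}$. These results do not give Theorem \ref{thm_main}, because \eqref{eq_order} only involves squares of single products. The main work is to show that a single product can concentrate in the interior.

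\begin{thm} \label{thm_products}
Let $(M,g)$ and $\Gamma$ be as in Theorem \ref{thm_main}. For almost every $x_0 \in M$ there are real harmonic functions $v_1, v_2 \in C^{\infty}(M)$, depending on $x_0$ and a large parameter $\tau$ and having boundary values in $C^{\infty}_c(\Gamma)$, with the following property. If $F \in L^r(M)$ for some $r>1$, then
\[
\lim_{\tau \to \infty} \frac{\int_M F \, v_1^2 v_2^2 \,dV}{\int_M v_1^2 v_2^2 \,dV} = F(x_0) \qquad \text{for almost every } x_0.
\]
\end{thm}

On surfaces we use holomorphic phases with a critical point, as in \cite{Bu08, IUY10, GT11}. In those works the product of the solutions oscillates but does not decay. We obtain decay by modelling the solutions on the real part of the error function. In higher dimensions we cross two Gaussian beams, as in \cite{FO20, LLLS21}. We add a holomorphic correction to the phases, which localizes the product in $x_1$ and suppresses all other intersections of the beams.

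Below, $c$ and $C$ denote positive constants independent of the large parameters.

\section{Proof of Theorems \ref{thm_main} and \ref{thm_matrix}}

Let $P(x,y)$ be the Poisson kernel of $(M,g)$. It is positive for $x \in M^{\inte}$, smooth for $x \neq y$, and satisfies the standard bounds
\begin{equation} \label{eq_poisson}
\abs{\nabla_y^l P(x,y)} \leq C_l \, d_g(x,y)^{1-n-l}, \qquad x \in M, \ y \in \p M, \ l \geq 0.
\end{equation}
Following \cite{ST23}, we treat $\mu$ as the boundary value of one more harmonic function $\Psi(x) = \int P(x,y) \,d\mu(y)$. Set $\Theta = 1$ if $m=3$, and $\Theta = v_h^{m-4} \Psi$ if $m \geq 4$.

\begin{lem} \label{lem_identity}
The function $\Theta$ is positive in $M^{\inte}$, it belongs to $L^r(M)$ for $1 \leq r < \frac{n}{n-1}$, and \eqref{eq_identity} holds.
\end{lem}
\begin{proof}
Positivity is clear. By \eqref{eq_poisson} the functions $P(\,\cdot\,,y)$ are bounded in $L^r(M)$, so $\Psi \in L^r(M)$ by Minkowski's inequality. Differentiating \eqref{eq_main} gives $(D^m \Lambda_q)_0(f_1,\ldots,f_m) = \p_{\nu} w$, where $w \in W^{2,p}(M)$ satisfies
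\[
\Delta_g w = m! \, q \, v_{f_1} \cdots v_{f_m}, \qquad w|_{\p M} = 0.
\]
By Green's formula $\int_{\p M} (\p_{\nu} w) f \,dS = \int_M (\Delta_g w) v_f \,dV$ for all smooth $f$. This is \eqref{eq_identity} when $m=3$. It also shows that $\p_{\nu} w(y) = \int_M P(x,y) \Delta_g w(x) \,dV(x)$ for almost every $y$. Both sides are continuous in $y$, so we may integrate against $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $q_1 \leq q_2$, then \eqref{eq_order} follows from \eqref{eq_identity}. Conversely, \eqref{eq_order} says that $F = (q_2-q_1) \Theta$ satisfies $\int_M F v_{f_1}^2 v_{f_2}^2 \,dV \geq 0$ for all $f_j \in C^{\infty}_c(\Gamma)$. Since $F \in L^r(M)$ for some $r>1$, Theorem \ref{thm_products} gives $F \geq 0$ a.e. As $\Theta > 0$, we get $q_1 \leq q_2$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
By \eqref{eq_identity}, $Q_q$ is linear in $q$. For (a), apply Theorem \ref{thm_main} to the inequalities $\pm q \leq C 1_E$. For (b), note that $v_{f_1} v_{f_2} \not\equiv 0$ by unique continuation, so that $Q_{q_j}(f_1,f_2) > 0$. Then apply the theorem to the inequalities $q_1 \leq e^t q_2$ and $q_2 \leq e^t q_1$.
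\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_matrix}]
Let $\mathcal{W}$ be the linear span of the products $v_f v_{f'}$ with $f, f' \in C^{\infty}_c(\Gamma)$. By \eqref{eq_identity}, the matrix condition is equivalent to
\begin{equation} \label{eq_squares}
\int_M (q_2-q_1) W^2 \, \Theta \,dV \geq 0 \qquad \text{for all } W \in \mathcal{W}.
\end{equation}
This holds if $q_1 \leq q_2$. For the converse we use two known results. A function orthogonal to $\mathcal{W}$ vanishes if it is in $L^2(M)$, by \cite[Theorem 1.5]{CFKU26}. On a Euclidean domain it vanishes if it is in $L^1(M)$. This extension of \cite{DKSjU09} is due to \cite{CGU23}, see also \cite[Theorem 1.3]{ST23}.

If $\varphi \in L^2(\Theta \,dV)$, then $\varphi \Theta \in L^1(M)$. If $m=3$ or $\mu$ has a bounded density, then $\Theta$ is bounded and $\varphi \Theta \in L^2(M)$. Under our assumptions $\mathcal{W}$ is therefore dense in $L^2(\Theta \,dV)$. Letting $W$ tend to the characteristic function of $\{ q_2 < q_1 \}$ in \eqref{eq_squares} shows that this set has measure zero.
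\end{proof}

\begin{rmk} \label{rmk_one}
Tests with only one sign changing solution do not suffice. Let $K \subset M^{\inte}$ be a small closed ball, and let $K' \subset M^{\inte} \setminus K$ be a closed shell around it. Fix $l \geq 1$ and $l' \geq 0$. Let $v$ be harmonic, and let $w$ be a product of $l'$ nonnegative harmonic functions. The maximum principle, interior estimates and Harnack's inequality give
\[
\sup_K \abs{v}^l \leq C \int_{K'} \abs{v}^l \,dV, \qquad \sup_K w \leq C \inf_{K'} w.
\]
Thus for small $\eps>0$ the coefficients $q_1 = \eps 1_K$ and $q_2 = 1_{K'}$ satisfy $\int_M (q_2-q_1) \abs{v}^l w \,dV \geq 0$ for all such $v$ and $w$, although $q_1 > q_2$ in $K$. Hence the converse fails if one tests $(D^m \Lambda_q)_0(f,\ldots,f)$ against $f$ for odd $m$, or against nonnegative functions for even $m$. This includes $m=2$.
\end{rmk}

\section{Proof of Theorem \ref{thm_products} on surfaces}

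The local model is the entire harmonic function
\[
U(z) := \re \int_0^z e^{t^2} \,dt, \qquad z \in \mathbb{C}.
\]
In the two sectors where $e^{z^2}$ decays, the integral tends to nonzero constants. These constants are purely imaginary, so $U$ does not see them.

\begin{lem} \label{lem_erf}
The function $R(z) := U(z) - \re (e^{z^2}/2z)$ is harmonic for $z \neq 0$, and
\[
\abs{z} \abs{R(z)} + \abs{\nabla R(z)} \leq C \abs{z}^{-2} e^{\re z^2}, \qquad \abs{z} \geq 1.
\]
In particular, $a(z) := e^{-\re z^2} U(z)$ satisfies $\abs{a(z)} \leq C (1+\abs{z})^{-1}$ in $\mathbb{C}$.
\end{lem}
\begin{proof}
The expansion of the complementary error function \cite[\S 7.12]{DLMF} gives
\[
\int_0^z e^{t^2} \,dt = \pm \frac{i \sqrt{\pi}}{2} + \frac{e^{z^2}}{2z} \big(1 + O(\abs{z}^{-2})\big), \qquad \pm \im z \geq 0, \ \abs{z} \geq 1.
\]
Taking real parts gives the bound for $R$. Moreover, $R$ is the real part of a holomorphic function whose derivative is $e^{z^2}/2z^2$.
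\end{proof}

Thus $\abs{U(z) U(iz)} \leq C(1+\abs{z})^{-2}$, and the square of this product is integrable. We now transplant the pair $U(z), U(iz)$ to $M$.

Push the boundary outwards along a small arc in $\Gamma$. This gives a compact oriented surface $M' \supset M$ with smooth boundary such that $\p M \setminus \p M'$ has compact closure in $\Gamma$. Fix $b \in \p M' \setminus M$ and a closed neighborhood $D$ of $b$ in $M'$ that does not meet $M$. Let $X$ be the Schottky double of $M'$ with $b$ removed. It is an open Riemann surface, with an antiholomorphic involution $\jmath$ fixing $\p M' \setminus \{b\}$.

Let $x_0 \in M^{\inte}$. By the Weierstrass theorem on $X$ there is a holomorphic function $\Phi_0$ with zeros of order two at $x_0$ and three at $\jmath(x_0)$. Set
\[
\Phi = \Phi_0 + \overline{\Phi_0 \circ \jmath}, \qquad \phi = \re \Phi.
\]
Then $\Phi$ is real on $\p M' \setminus \{b\}$, and $\Phi = z^2$ in some holomorphic coordinate $z$ centered at $x_0$. By the Mittag-Leffler theorem there is a holomorphic function $A_0$ on $X \setminus \{x_0\}$ with principal part $1/2z$ at $x_0$. The function $A = A_0 - \overline{A_0 \circ \jmath}$ has the same principal part, has no other pole in $M' \setminus \{b\}$, and is purely imaginary on $\p M' \setminus \{b\}$.

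The next lemma is a variant of the solvability results in \cite{IUY10, GT11}. The other critical points of $\Phi$ are allowed to be degenerate.

\begin{lem} \label{lem_solve}
Let $2 \leq s < \infty$. For any $\tau \in \R$ and any real $E \in C^{\infty}_c(M^{\inte})$ there is a real $\rho \in C^{\infty}(M)$ with $\Delta_g \rho = E$, $\rho|_{\p M \cap \p M'} = 0$, and
\[
\norm{e^{-\tau \phi} \rho}_{L^s(M)} \leq C_s \norm{e^{-\tau \phi} E}_{L^2(M)}.
\]
\end{lem}
\begin{proof}
Let $w \in C^{\infty}(M')$ be real with $w=0$ on $\p M' \cup D$. Define a real one-form $\alpha$ by
\[
\alpha + i {*\alpha} = e^{\tau \Phi} (dw + i {*dw}).
\]
Since $\Phi$ is holomorphic, we have
\[
\abs{\alpha} = e^{\tau \phi} \abs{dw}, \qquad \abs{d\alpha}^2 + \abs{d{*\alpha}}^2 = e^{2\tau \phi} \abs{\Delta_g w}^2.
\]
The tangential part of $\alpha$ vanishes on $\p M'$, because $\Phi$ is real there. With $s'$ the dual exponent, Gaffney's inequality \cite{ISS99} gives
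\[
\norm{\alpha}_{W^{1,s'}} \leq C \big( \norm{d\alpha}_{L^{s'}} + \norm{d{*\alpha}}_{L^{s'}} + \norm{\alpha}_{L^{s'}} \big).
\]
Now $\alpha = 0$ in $D$, and a closed and coclosed form vanishing in $D$ is zero. The usual compactness argument therefore removes the last term. Since $W^{1,s'} \subset L^2$ in two dimensions, we obtain $\norm{e^{\tau \phi} dw}_{L^2} \leq C \norm{e^{\tau \phi} \Delta_g w}_{L^{s'}}$.

Write $\zeta = e^{\tau \phi} w$, so that $e^{\tau \phi} dw = d\zeta - \tau \zeta \,d\phi$. As $\phi$ is harmonic and $\zeta$ vanishes on $\p M' \cup D$, we have $\int \langle d(\zeta^2), d\phi \rangle \,dV = 0$. Hence $\norm{d\zeta}_{L^2} \leq \norm{e^{\tau \phi} dw}_{L^2}$, and the Poincar\'e inequality yields
\[
\norm{e^{\tau \phi} w}_{L^2} \leq C \norm{e^{\tau \phi} \Delta_g w}_{L^{s'}}.
\]
By the Hahn--Banach theorem there is a function $\rho$ on $M' \setminus D$ that satisfies the required bound and has $\int \rho \Delta_g w \,dV = \int E w \,dV$ for all $w$ as above. Elliptic regularity for the Dirichlet problem shows that $\rho$ is smooth in $M' \setminus D$, solves $\Delta_g \rho = E$, and vanishes on $\p M' \setminus D$.
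\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_products} in case {\rm (1)}]
Let $\lambda = \sqrt{\tau}$. Let $\chi \in C^{\infty}_c(M^{\inte})$ be a real cutoff supported in the chart of $z$ and equal to $1$ near $x_0$. Define
\begin{align*}
v^0 &:= \lambda^{-1} \re (e^{\tau \Phi} A) + \chi R(\lambda z) \\
 &\phantom{:}= \chi U(\lambda z) + \lambda^{-1} \re \Big( e^{\tau \Phi} \Big( A - \frac{\chi}{2z} \Big) \Big).
\end{align*}
The second expression shows that $v^0$ is smooth in $M$ and harmonic near $x_0$, and that $e^{-\tau \phi} v^0 = \chi a(\lambda z) + O(\lambda^{-1})$ uniformly. The first shows that $v^0 = 0$ on $\p M \cap \p M'$ and that $\Delta_g v^0 = [\Delta_g, \chi] R(\lambda z)$. By Lemma \ref{lem_erf} we have $\abs{\Delta_g v^0} \leq C \lambda^{-1} e^{\tau \phi}$.

For a fixed $s$, Lemma \ref{lem_solve} lets us correct $v^0$ to a real harmonic function $v_1$ with boundary value in $C^{\infty}_c(\Gamma)$, with weighted $L^s$ error at most $C_s' \lambda^{-1}$. To make $v_1$ independent of $r$, we let $s = s(\lambda)$ tend to infinity so slowly that $C_s' \leq \lambda^{1/4}$. We repeat the construction for the phase $-\Phi$ and the coordinate $iz$ to get $v_2$. Then, for every fixed $s<\infty$,
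\begin{equation} \label{eq_surface}
e^{-\tau \phi} v_1 = \chi a(\lambda z) + O_{L^s}(\lambda^{-3/4}), \quad e^{\tau \phi} v_2 = \chi a(i \lambda z) + O_{L^s}(\lambda^{-3/4}).
\end{equation}

The main terms are $O(\lambda^{-1/2})$ in $L^4$, and $a(z) a(iz) \not\equiv 0$. Hence
\[
\norm{v_1 v_2}_{L^2} \geq c \lambda^{-1} - C \lambda^{-5/4} \geq c \lambda^{-1}/2
\]
for large $\lambda$. Suppose that $x_0$ is a Lebesgue point of $F$, and set $G = \abs{F - F(x_0)}$. We use the bound $2 v_1^2 v_2^2 \leq (e^{-\tau \phi} v_1)^4 + (e^{\tau \phi} v_2)^4$ and \eqref{eq_surface} with $s = 4r/(r-1)$ to get
\[
\int_M G \, v_1^2 v_2^2 \,dV \leq C \int_M \frac{\chi^4 G}{(1+\lambda \abs{z})^4} \,dV + C \lambda^{-3} \norm{G}_{L^r}.
\]
The function $(1+\abs{z})^{-4}$ is integrable and radially decreasing, so the right hand side is $o(\lambda^{-2})$. Dividing by $\norm{v_1 v_2}_{L^2}^2$ completes the proof.
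\end{proof}

\section{Proof of Theorem \ref{thm_products} in higher dimensions}

Write $x = (x_1,x')$ and $g = \omega^{4/(n-2)} (dx_1^2 + g_0)$, and let $\Delta$ be the Laplacian of $dx_1^2 + g_0$. Embed $M_0$ in a closed manifold $\hat{M}_0$ of the same dimension, and extend $\omega$ as a smooth positive function. Then $w/\omega$ is harmonic for $g$ exactly when
\begin{equation} \label{eq_schrodinger}
(-\Delta + V) w = 0, \qquad V = \Delta \omega/\omega.
\end{equation}
Fix a smooth compact domain $M' \subset \R \times M_0^{\inte}$ containing $M$ in its interior, and let $K \subset M_0^{\inte}$ be its projection. By a \emph{chord} we mean a unit speed geodesic $\gamma: [t_-,t_+] \to M_0$ that meets $\p M_0$ exactly at its two endpoints.

\begin{lem} \label{lem_chords}
For almost every $x_0' \in M_0$ there are chords $\gamma_1, \gamma_2$ with $\gamma_j(0) = x_0'$, such that $\dot{\gamma}_1(0)$ and $\dot{\gamma}_2(0)$ are linearly independent and the set
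\[
Z := \{ (t_1,t_2) \,:\, \gamma_1(t_1) = \gamma_2(t_2) \in K \}
\]
is finite.
\end{lem}
\begin{proof}
For $j \geq 0$, let $A_j$ be the set of unit vectors over $M_0^{\inte}$ whose geodesic first reaches $\p M_0$ at a time in $(j,j+1]$ and never reaches it in negative time. The geodesic flow for time $-1$ maps $A_j$ onto $A_{j+1}$ and preserves the Liouville measure, which is finite. The sets $A_j$ are disjoint, so they are all null.

A shortest geodesic from an interior point to $\p M_0$ meets $\p M_0$ transversally. Hence an open set of directions at that point reaches the boundary. By Fubini's theorem, at almost every $x_0'$ the directions of chords form a set of positive measure. Choose any such chord $\gamma_1$. It passes through $x_0'$ finitely many times, and we choose $\dot{\gamma}_2(0)$ not parallel to any of the corresponding velocities. Then $\gamma_2$ is not a reparametrization of $\gamma_1$, so the velocities are linearly independent at every point of $Z$. Thus $Z$ is discrete and compact.
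\end{proof}

We recall the standard Gaussian beam phase along a chord $\gamma$ through $x_0' = \gamma(0)$, see \cite[Section 3]{DKLS16}. Fermi coordinates give a local diffeomorphism $\iota(t,y)$ from a tube $(t_-,t_+) \times \{ y \in \R^{n-2} : \abs{y} < \delta_0 \}$ into $\hat{M}_0$, with $\iota(t,0) = \gamma(t)$. We pull $g_0$ and $V$ back by $\iota$. The metric is then Euclidean up to $O(\abs{y}^2)$. If $\delta_0$ is small, there is a smooth complex function
\[
\theta(t,y) = t + \tfrac{1}{2} H(t) y \cdot y + O(\abs{y}^3), \qquad \im \theta \geq c \abs{y}^2,
\]
such that $\langle d\theta, d\theta \rangle - 1$ is \emph{flat}, meaning that it vanishes to infinite order at $y=0$. Let $\chi$ be a compactly supported cutoff in the tube, equal to $1$ near $\{ (t,0) : \gamma(t) \in K \}$. Each point has a bounded number of preimages under $\iota$ in the support of $\chi$.

\begin{lem} \label{lem_beam}
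Let $\psi$ be a complex polynomial, let $N>0$, and set $\sigma = n \log \tau$. For each sign and for large $\tau$ there is a complex solution $w \in C^{\infty}(M)$ of \eqref{eq_schrodinger} such that, uniformly in $M$,
\begin{equation} \label{eq_beam}
e^{\mp \tau x_1} w(x_1,x') = \sum_{\iota(t,y) = x'} \chi \, a \, e^{i \tau \theta + \sigma \psi(\pm x_1 + i \theta)} + O(\tau^{-N}).
\end{equation}
Here $a = \beta(t) + O(\abs{y} + \tau^{-1})$, where $\beta$ is smooth and $\beta(0) = 1$.
\end{lem}
\begin{proof}
Let $\Phi = \pm x_1 + i\theta$, and let $\Phi_{\eps} = \Phi + \eps \psi(\Phi)$ for $\eps$ in a small interval $[0,\eps_0]$. The function $\langle d\Phi, d\Phi \rangle$ is flat. Up to flat terms, we therefore have
\[
e^{-\tau \Phi_{\eps}} (-\Delta + V) (e^{\tau \Phi_{\eps}} a) = -\tau (1 + \eps \psi'(\Phi)) L a + (-\Delta + V) a,
\]
where $La = 2 \langle d\Phi, da \rangle + (\Delta \Phi) a$. We take $a = \sum_{j=0}^{l} \tau^{-j} a_j$ and solve
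\[
L a_0 = 0, \qquad L a_{j+1} = (1 + \eps \psi'(\Phi))^{-1} (-\Delta + V) a_j
\]
up to flat terms. Apart from terms that raise the order of vanishing in $y$,
\[
L = 2(\pm \p_1 + i \p_t) + 2i H(t) y \cdot \p_y + i \operatorname{tr} H(t).
\]
Thus the vector $b$ of Taylor coefficients of $a_j$ of a given degree in $y$ must solve a system
\[
(\pm \p_1 + i \p_t + i S(t)) b = \text{known smooth function},
\]
where the matrix $S$ does not depend on $x_1$. Write $b = Y(t) \tilde{b}$, where $Y' + SY = 0$ and $Y(0) = \mathrm{Id}$. This gives an inhomogeneous Cauchy--Riemann equation for $\tilde{b}$ on a rectangle in the $(x_1,t)$ plane, which we solve with the Cauchy transform. For the leading coefficient we choose
\[
a_0|_{y=0} = \beta(t) = \exp \Big( -\frac{1}{2} \int_0^t \operatorname{tr} H \Big).
\]
Borel's lemma now gives amplitudes $a_j$ that are smooth in $(x_1,t,y,\eps)$.

Set $\eps = \sigma/\tau$, and let $w^0$ be the sum in \eqref{eq_beam}. On the preimage of $K$, the derivatives of $\chi$ are supported away from $y=0$. We also have $\abs{e^{\sigma \psi(\Phi)}} \leq \tau^{C}$ with $C$ independent of $l$, and $\abs{y}^k \abs{e^{i\tau \theta}} \leq C_k \tau^{-k/2}$. Given any $k$ and $N'$, we may therefore choose $l$ so that
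\[
E := e^{\mp \tau x_1} (-\Delta + V)(e^{\pm \tau x_1} w^0) = O(\tau^{-N'}) \quad \text{in } C^k(M').
\]
Since $\pm x_1$ is a limiting Carleman weight, by \cite[Section 4]{DKSaU09} there is $\rho$ with
\[
e^{\mp \tau x_1} (-\Delta + V)(e^{\pm \tau x_1} \rho) = -E \ \text{ in } M', \qquad \norm{\rho}_{L^2(M')} \leq C \tau^{-1} \norm{E}_{L^2(M')}.
\]
By interior elliptic estimates $\rho$ is smooth in $M$ and $\norm{\rho}_{L^{\infty}(M)} \leq C \tau^{k} \norm{E}_{C^{k}(M')}$ for some $k$ depending only on $n$. It remains to choose $N' = N+k$ and $w = e^{\pm \tau x_1}(w^0 + \rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_products} in case {\rm (2)}]
Let $x_0 \in M^{\inte}$ be a point whose projection $x_0'$ is as in Lemma \ref{lem_chords}. We take $x'$ from a fixed finite atlas and translate the coordinates so that $x_0 = (0,0)$. Let $I$ be a compact symmetric interval with $M' \subset I \times M_0$. Let $T$ be the finite set of nonzero numbers that occur as coordinates of points of $Z$.

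The segments $I$ and $I + it$, $t \in T$, are disjoint, and their union has connected complement in $\mathbb{C}$. By Runge's theorem there is a polynomial $\eta$ close to $1$ on $I$ and close to $2/z^2$ on the other segments. We may thus arrange that $\psi(z) = -z^2 \eta(z)$ satisfies
\begin{equation} \label{eq_psi}
\re \psi(x_1) \leq -x_1^2/2, \qquad \re \psi(x_1+it) \leq -1 \qquad (x_1 \in I, \ t \in T).
\end{equation}
Apply Lemma \ref{lem_beam} to $\gamma_1$ with the upper sign and to $\gamma_2$ with the lower sign. Call the solutions $w_1$ and $w_2$, and set $v_j = \omega^{-1} \re w_j$. The factors $e^{\pm \tau x_1}$ cancel in $v_1 v_2$. The sums in \eqref{eq_beam} are $O(\tau^C)$ with $C$ independent of $N$, so for large $N$ the remainders contribute $O(\tau^{-n/2})$ to $v_1 v_2$.

Consider a product of two terms of the sums, corresponding to preimages $(t_1,y_1)$ and $(t_2,y_2)$ of the same point $x' \in K$. If $\abs{y_1} + \abs{y_2}$ is bounded below, the product is $O(\tau^{-\infty})$. By compactness, we may otherwise assume that $y_1, y_2$ are small and that $(t_1,t_2)$ is close to a point of $Z$. If that point is not $(0,0)$, then \eqref{eq_psi} gives
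\[
\re \psi(x_1 + i\theta_1) + \re \psi(-x_1 + i\theta_2) \leq -1/2,
\]
and the product is $O(e^{-\sigma/2}) = O(\tau^{-n/2})$.

There remains one product, in which $(t_j,y_j)$ are local coordinates for $x'$ near $0$. Since the two velocities are linearly independent, $\abs{y_1}^2 + \abs{y_2}^2 \geq c \abs{x'}^2$. By \eqref{eq_psi} we have $\re \psi(\pm x_1 + i\theta_j) \leq -x_1^2/2 + C \abs{x'}$. As $\sigma^2/\tau \to 0$, the term $C \sigma \abs{x'}$ can be absorbed in the Gaussian. It follows that
\begin{equation} \label{eq_upper}
v_1^2 v_2^2 \leq C e^{-c(\sigma x_1^2 + \tau \abs{x'}^2)} + C \tau^{-n} \quad \text{in } M,
\end{equation}
where the first term is omitted outside the chart.

Next let $\delta>0$ be small, and suppose that $\abs{x_1} \leq \delta \sigma^{-1/2}$ and $\abs{x'} \leq \delta \tau^{-1/2}$. Since $\psi(z) = O(z^2)$, the two main terms equal
\[
e^{i \tau \ell_j(x')} \big( 1 + O(\delta^2) + o(1) \big), \qquad j=1,2,
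\]
where $\ell_j$ is the nonzero linear form $dt_j|_{x'=0}$. Each inequality $\abs{\cos \tau \ell_j(x')} \geq 1/2$ holds on a proportion of this region tending to $2/3$. For large $\tau$ both hold on at least a quarter of it, and there $\abs{v_1 v_2} \geq c$. Hence
\begin{equation} \label{eq_lower}
\int_M v_1^2 v_2^2 \,dV \geq c \, \sigma^{-1/2} \tau^{-(n-1)/2}.
\end{equation}

Extend $F$ by zero outside $M$ and outside the chart, and set $G = \abs{F - F(x_0)}$. Since $r>1$, the strong differentiation and maximal theorems of \cite{JMZ35} apply. For almost every $x_0$, the averages of $G$ over coordinate boxes centered at $x_0$ are bounded, and they tend to zero with the diameter of the box. Let $G_{jk}(\tau)$ be the average over the box with half sides $(j+1) \sigma^{-1/2}$ in $x_1$ and $(k+1) \tau^{-1/2}$ in $x'$. By \eqref{eq_upper} and \eqref{eq_lower},
\[
\frac{\int_M G \, v_1^2 v_2^2 \,dV}{\int_M v_1^2 v_2^2 \,dV} \leq C \sum_{j,k \geq 0} e^{-c(j^2+k^2)} (j+1)(k+1)^{n-1} G_{jk}(\tau) + o(1).
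\]
The right hand side tends to zero by dominated convergence.
\end{proof}

\begin{rmk}
Applying Theorem \ref{thm_products} to $F = q \Theta$ and $F = \Theta$ gives a reconstruction formula. If $f_j = v_j|_{\p M}$, then $Q_q(f_1,f_2)/Q_{1_M}(f_1,f_2) \to q(x_0)$ for almost every $x_0$.
\end{rmk}

\section{Proof of Theorem \ref{thm_rigid}}

We will show that \eqref{eq_coarse} determines the linear DN map up to a multiplication operator. Then we apply the following case of \cite[Theorem 1.1]{CFKU26}, which builds on \cite{OAI26}.

\begin{thm} \label{thm_cfku}
Let $n \geq 3$, let $g$ be a smooth metric on $M_1$, and let $V \in C^{\infty}(M_1)$. Suppose that $-\Delta_g + V$ on $M_1$ and $-\Delta_{g_2}$ on $M_2$ have the same Cauchy data $(u, \p_{\nu} u \,dS)$ on a common nonempty open boundary set $\Gamma'$, for Dirichlet data in $C^{\infty}_c(\Gamma')$. Then there are a diffeomorphism $J: M_1 \to M_2$ fixing $\Gamma'$ and a positive $\omega_1 \in C^{\infty}(M_1)$ with
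\[
J^* g_2 = \omega_1^{\frac{4}{n-2}} g, \qquad (-\Delta_g + V) \omega_1 = 0, \qquad \omega_1|_{\Gamma'} = 1, \qquad \p_{\nu} \omega_1|_{\Gamma'} = 0.
\]
\end{thm}

For $f \in C^{\infty}_c(\Gamma)$, let $v_f^j$ be the harmonic extension to $M_j$, and let $\mathcal{N}_j f = \p_{\nu} v_f^j$.

\begin{lem} \label{lem_dn}
Under the assumptions of Theorem \ref{thm_rigid}, there are a nonempty open set $\Gamma' \Subset \Gamma$ and a function $b \in C^{\infty}(\Gamma)$ such that
\[
\mathcal{N}_2 f = \mathcal{N}_1 f + bf \ \text{ on } \Gamma' \qquad \text{for all } f \in C^{\infty}_c(\Gamma).
\]
\end{lem}
\begin{proof}
Choose $\Gamma'$ so that near it each weight $\Theta_j$ is comparable to $t^{\kappa}$, where $t$ is the distance to $\p M_j$ and $\kappa \in \{0,1\}$ does not depend on $j$. If $m=3$, any $\Gamma'$ will do. If $m \geq 4$, take $\Gamma' \Subset \{ h > 0 \}$. Then $\kappa = 0$ when $d\mu = h \,dS$. When $\mu$ is a point mass we also keep $\overline{\Gamma'}$ away from that point, and $\kappa = 1$ by Hopf's lemma.

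Fix $z \in \Gamma'$, and use boundary normal coordinates $x = (x',t)$ centered at $z$ on both manifolds, with the same $x'$. We claim that for $f \in C^{\infty}_c(\Gamma)$,
\begin{equation} \label{eq_kernel}
f(z) = 0, \quad df(z) = 0, \quad \mathcal{N}_1 f(z) = 0 \qquad \Longrightarrow \qquad \mathcal{N}_2 f(z) = 0.
\end{equation}
We use concentrated data with vanishing moments, as in \cite{KV84}. Let $l = n+3$, and let $\eta \in C^{\infty}_c(\R^{n-1})$ have $\eta(0) = 1$ and vanishing moments of order less than $l$. Set $f_{\lambda}(x') = \eta(\lambda x')$. The maximum principle, \eqref{eq_poisson} and Taylor's formula give
\[
\abs{v^1_{f_{\lambda}}(x)} \leq C (1 + \lambda \, d_{g_1}(x,z))^{-l}.
\]
If $f$ satisfies the hypotheses in \eqref{eq_kernel}, then $\abs{v^1_f(x)} \leq C d_{g_1}(x,z)^2$. Since $\Theta_1$ is integrable and is $O(t^{\kappa})$ near $z$, we obtain
\[
Q^{(1)}(f,f_{\lambda}) \leq C \lambda^{-n-\kappa-4}.
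\]
Suppose that $\mathcal{N}_2 f(z) \neq 0$. Then $\abs{v^2_f} \geq c t - C \abs{x}^2$ near $z$. Rescaled boundary Schauder estimates give $\abs{\nabla v^2_{f_{\lambda}}} \leq C \lambda$ for $\abs{x} \leq 1/\lambda$. Hence $v^2_{f_{\lambda}} \geq 1/2$ for $\abs{x} \leq \delta/\lambda$, if $\delta$ is small. Integrating only over the part of this set where $t \geq \delta/2\lambda$, and using the positivity of $q_2$, we get
\[
Q^{(2)}(f,f_{\lambda}) \geq c \lambda^{-n-\kappa-2}.
\]
This contradicts \eqref{eq_coarse} for large $\lambda$, and \eqref{eq_kernel} follows.

By \eqref{eq_kernel} and linear algebra, there are $\alpha, \beta \in \R$ and $X \in \R^{n-1}$ with
\[
\mathcal{N}_2 f(z) = \alpha \, \mathcal{N}_1 f(z) + X \cdot \nabla f(z) + \beta f(z), \qquad f \in C^{\infty}_c(\Gamma).
\]
This extends to complex $f$. On $\Gamma$, both $\mathcal{N}_j$ are pseudodifferential operators with the same principal symbol $\abs{\xi}$. Insert $f = \chi e^{i \lambda \xi \cdot x'}$, where $\chi$ is a cutoff equal to $1$ near $z$, divide by $\lambda$, and let $\lambda \to \infty$. We get $\abs{\xi} = \alpha \abs{\xi} + i X \cdot \xi$, so $\alpha = 1$ and $X = 0$. The lemma follows with $b = (\mathcal{N}_2 - \mathcal{N}_1) f_0$, where $f_0 \in C^{\infty}_c(\Gamma)$ equals $1$ on $\Gamma'$.
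\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
Choose a positive $\omega_0 \in C^{\infty}(M_1)$ with $\omega_0 = 1$ and $\p_{\nu} \omega_0 = -b$ on $\Gamma'$. Set
\[
g = \omega_0^{\frac{4}{n-2}} g_1, \qquad V = -\omega_0^{-\frac{n+2}{n-2}} \Delta_{g_1} \omega_0.
\]
The solutions of $(-\Delta_g + V) w = 0$ are the functions $v/\omega_0$ with $\Delta_{g_1} v = 0$. On $\Gamma'$ we have $\p_{\nu}(v^1_f/\omega_0) = \mathcal{N}_1 f + bf = \mathcal{N}_2 f$ by Lemma \ref{lem_dn}. Thus Theorem \ref{thm_cfku} applies. The function $\omega = \omega_0 \omega_1$ is harmonic for $g_1$, and $J^* g_2 = \omega^{4/(n-2)} g_1$.

For any $f \in C^{\infty}_c(\Gamma)$ the function $\omega \, (v^2_f \circ J)$ is harmonic for $g_1$. Its Cauchy data on $\Gamma'$ are $f$ and $\mathcal{N}_2 f - bf = \mathcal{N}_1 f$. By unique continuation,
\begin{equation} \label{eq_transfer}
v^1_f = \omega \, (v^2_f \circ J) \quad \text{in } M_1.
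\end{equation}
Evaluating this at a point of $\Gamma$ and varying $f$ shows that $J = \mathrm{Id}$ and $\omega = 1$ on all of $\Gamma$. It also follows that the Poisson kernels with pole in $\Gamma$, and hence the Poisson integrals of $\mu$, are related as in \eqref{eq_transfer}.

The integrand in \eqref{eq_identity} contains $m+1$ harmonic factors, and $J^* dV_{g_2} = \omega^{2n/(n-2)} dV_{g_1}$. A change of variables gives $Q^{(2)} = Q_{\hat{q}}$. Finally, if $\Gamma = \p M_1$, then $\omega \equiv 1$ by the maximum principle.
\end{proof}

\end{document}
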